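# Scattered and evasive subspaces attain their dimension bounds in all large dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest dimension of an $(h,k)$-evasive $\mathbb F_q$-subspace of $\mathbb F_{q^m}^r$ for every $q$, all $1\le h\le k<m$ and all sufficiently large $r$. It equals $\lfloor rm(k+1-h)/(k+1)\rfloor$. For scattered subspaces with $rm$ odd, a case open since the work of Blokhuis and Lavrauw, we give an explicit construction of dimension $(rm-1)/2$ for every $q$, every odd $m$ and every odd $r\ge 6m-3$. When $h+1$ divides $rm$, we show that maximum $h$-scattered subspaces exist above a threshold depending only on $h$. As consequences, the rounded Singleton bound is exact for all sufficiently long $\mathbb F_{q^m}$-linear rank-metric codes, and the shortest length of a minimal rank-metric code of large dimension is determined for every $m\ge3$.

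## 1. Introduction

Write $F=\mathbb F_q$ and $K=\mathbb F_{q^m}$. An $F$-subspace $U\le K^r$ is **$(h,k)$-evasive** if it spans $K^r$ over $K$ and meets every $h$-dimensional $K$-subspace in $F$-dimension at most $k$. Assume $1\le h\le k<m$ and $r>k$, and let $\mathrm{ev}_{h,k}(r)$ be the largest dimension of such a subspace. Bartoli, Csajbók, Marino and Trombetti [2, Corollary 4.9] proved

$$
\mathrm{ev}_{h,k}(r)\le B_{h,k}(r):=\left\lfloor \frac{rm(k+1-h)}{k+1}\right\rfloor . \tag{1}
$$

Three cases have received most attention.

- The $(1,1)$-evasive subspaces are the *scattered* subspaces, and (1) is the Blokhuis–Lavrauw bound $\lfloor rm/2\rfloor$ [4].
- The $(h,h)$-evasive subspaces are the *$h$-scattered* subspaces of [6]. Those attaining (1) correspond to $K$-linear maximum rank distance (MRD) or quasi-MRD codes [16].
- The $(1,h)$-evasive subspaces are the spanning $(\mathcal D,h)$-evasive subspaces of Gruica, Ravagnani, Sheekey and Zullo [12], where $\mathcal D$ is the Desarguesian spread. Their largest dimension is the subject of Problem (P3) in [12].

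The basic question is whether (1) is an equality.

### Previous results

For scattered subspaces, equality holds whenever $rm$ is even [1, 3, 4, 5]. When $rm$ is odd, the standard construction has dimension $(r-1)m/2+1$. Under conditions on $q$ and $m$, the examples of [2, 14] and direct sums give $(r-1)m/2+2$. These reach the bound only for $m=3$ and $m=5$, respectively. For odd $m\ge7$, I know of no earlier construction attaining the bound for any odd $r$.

For $h$-scattered subspaces, equality holds when $(h+1)\mid r$, and when $h=m-3$ and $(h+1)\mid rm$ [6]. It also holds when $(m,h)=(6,2)$ [19]. The strongest general result is due to Giannoni and Neri [11], who proved equality when

$$
(h+1)\mid rm,\qquad r\ge \frac{h+1}{\gcd(m,h+1)}\bigl(h(m-h-2)+1\bigr). \tag{2}
$$

Without the divisibility condition, they obtained equality for large $r$ when $(m-h-1)\mid(h+1)$, and in certain residue classes of $r$. See also [9] for $h=m-3$.

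For general $(h,k)$, Giannoni [10] proved equality for large $r$ when $\gcd(h,k+1)=1$ and $(k+1)\mid rm$, with a threshold independent of $q$.

### New results

The first theorem removes all arithmetic conditions.

**Theorem 1.** For every $q$ and all $1\le h\le k<m$, there is an $r_0=r_0(q,m,h,k)$ such that $\mathrm{ev}_{h,k}(r)=B_{h,k}(r)$ for every $r\ge r_0$.

The next two theorems give explicit thresholds, independent of $q$, for the equalities

$$
\mathrm{ev}_{h,h}(r)=\left\lfloor\frac{rm}{h+1}\right\rfloor,\qquad
\mathrm{ev}_{1,h}(r)=\left\lfloor\frac{hrm}{h+1}\right\rfloor . \tag{3}
$$

**Theorem 2.** Let $1\le h\le m-2$ and $\gcd(m,h+1)=1$. Then (3) holds, by an explicit construction, for every $q$ and every
$$r\ge(2h+1)\bigl((h+1)(m-1)+1\bigr).$$
In particular, for odd $m\ge3$ and odd $r\ge6m-3$, the space $\mathbb F_{q^m}^r$ contains a scattered subspace of dimension $(rm-1)/2$.

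**Theorem 3.** Let $1\le h\le m-2$. If $(h+1)\mid rm$ and $r\ge\frac32(h+1)^4$, then (3) holds for every $q$.

The threshold (2) grows linearly with $m$, although it is smaller than ours for small $m$. Theorem 3 leaves, for each $h$, only finitely many ambient dimensions in the divisible case, simultaneously for all $q$ and $m$.

**Corollary 4.**

(a) Let $3\le\delta\le m$. For all sufficiently large $N$, the largest dimension of a $K$-linear code of length $N$ and minimum rank distance at least $\delta$ is $\lfloor N(m-\delta+1)/m\rfloor$. If $\gcd(m,\delta-1)=1$, then $N\ge2(\delta-1)m^2$ suffices. If $m\mid N(\delta-1)$, then $N\ge\frac32(\delta-1)^3m$ suffices.

(b) Fix $q$ and $m\ge3$. For all sufficiently large $n$, the shortest minimal $K$-linear rank-metric code of dimension $n$ has length $2n$.

Part (b) was proved for odd $m$, uniformly in $q$, in [10].

We do not settle small ambient dimensions. In particular, the odd case with $r=3$ remains open. The threshold in Theorem 1 depends on $q$, and we do not estimate it.

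### Method

The auxiliary-field method of [10, 11] makes $U$ linear over a large field, which imposes divisibility conditions on its dimension. For Theorems 1 and 2 we proceed differently. We first solve the problem with a parity-check map that is only $F$-linear. We then simulate that map by a larger $K$-linear system. The extra variables and equations come in blocks that meet the bound exactly, so no dimension is lost.

The bordering used for this is a form of Higman's linearisation trick. The explicit block in Section 3 uses the extreme coefficients of a subspace polynomial, as do Sheekey's twisted Gabidulin codes [17]. For Theorem 3 we run a first-moment argument, in the spirit of [11], over a skew polynomial ring. Related uses of skew polynomials and cyclic algebras appear in [13, 18].

## 2. Preliminaries

A *code* is a $K$-subspace of $K^N$. The **weight** of a $b$-dimensional code is the dimension of the $F$-span, in $K^b$, of the columns of a generator matrix. For $b=1$ this is the rank weight of a generator. If $S\le F^N$, then every subcode of $\langle S\rangle_K$ has weight at most $\dim_F S$.

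For $G\in K^{r\times N}$ and an $F$-subspace $W\le K^b$, define the $F$-linear map

$$
G_W:W^N\to(K^b)^r,\qquad (x_i)_i\mapsto\Bigl(\sum_iG_{ui}x_i\Bigr)_u .
$$

**Remark 2.1.** The spanning condition will be automatic. Suppose that $r>k$, that $\dim_FU\ge B_{h,k}(r)$, and that $U$ meets every $h$-dimensional $K$-subspace in dimension at most $k$. Let $r'=\dim_K\langle U\rangle_K$. Since $\dim_F U\ge r>k$, we have $r'>h$. The bound (1) is valid in every ambient dimension greater than $h$, so $\dim_FU\le B_{h,k}(r')$. The function $B_{h,k}$ is strictly increasing because $m\ge k+1$. Hence $r'=r$ and $U$ attains (1).

The following dictionary is standard; see [12, 16].

**Lemma 2.2.** Let $G\in K^{r\times N}$, and let $U$ be the $F$-span of its columns.

(a) Suppose $\ker G$ has no word of weight one, and no subcode of dimension $k+1-h$ and weight at most $k+1$. Then $\dim_FU=N$, and $U$ meets every $h$-dimensional $K$-subspace in dimension at most $k$.

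(b) Suppose $G_W$ is surjective for every $(h+1)$-dimensional $W\le K$. Then
$$U^\perp=\{y\in K^r:\mathrm{Tr}_{K/F}(y\cdot u)=0\text{ for all }u\in U\}$$
has dimension at least $rm-N$, and meets every one-dimensional $K$-subspace in dimension at most $h$.

*Proof.* (a) An $F$-linear relation among the columns would be a word of weight one, so $\dim_FU=N$. Suppose $S\le F^N$ has dimension $k+1$ and $G(S)$ lies in an $h$-dimensional $K$-subspace. Then $\ker G\cap\langle S\rangle_K$ has dimension at least $k+1-h$. It therefore contains a forbidden subcode.

(b) Suppose $Wy\subseteq U^\perp$, with $W\le K$ of dimension $h+1$. Then $y$ is trace-orthogonal to $G(W^N)=K^r$, so $y=0$. ∎

Call an $F$-linear map $\Phi:K^N\to K^r$ **$d$-regular** if its restriction to $W^N$ has the largest possible rank, $\min(dN,mr)$, for every $d$-dimensional $W\le K$. A vector has weight at most $d$ exactly when it lies in some such $W^N$. Lemma 2.2 and Remark 2.1 thus give the following.

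**Corollary 2.3.** Let $d=h+1<m$ and $r\ge d$. If there are $d$-regular matrices in $K^{r\times N}$ for $N=\lfloor rm/d\rfloor$ and for $N=\lceil rm/d\rceil$, then (3) holds.

We also use Moore's lemma [15, Lemma 3.51]. If $w_1,\dots,w_d$ are $F$-independent elements of a finite extension of $F$, then the matrix $(w_a^{q^j})$, with $j$ running through any $d$ consecutive integers, is invertible. Its determinant for $j=0,\dots,d-1$ is the *Moore determinant*.

## 3. The explicit construction: proof of Theorem 2

Let $2\le d<m$. Fix an $F$-basis $\beta_1,\dots,\beta_m$ of $K$. Define $K$-linear forms on $K^m$ by

$$
\lambda_j(y)=\sum_{i=1}^m\beta_i^{q^{-j}}y_i\qquad(0\le j\le d),
$$

where negative exponents denote inverse powers of the Frobenius map.

**Lemma 3.1.** Let $W\le K$ have basis $w_1,\dots,w_d$ with Moore determinant $\Delta$.

(a) The map $(\lambda_1,\dots,\lambda_d):W^m\to K^d$ is bijective.

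(b) If $y\in W^m$ and $\lambda_1(y)=\dots=\lambda_{d-1}(y)=0$, then
$$\lambda_0(y)=(-1)^{d+1}\Delta^{1-q}\,\lambda_d(y)^{q^d}.$$

(c) If $\gcd(m,d)=1$, then after replacing $W$ by $\mu W$ for a suitable $\mu\in K^*$, we have $\Delta^{q-1}=1$.

*Proof.* Write $y_i=\sum_ay_{ia}w_a$ with $y_{ia}\in F$, and put $\xi_a=\sum_i\beta_iy_{ia}$. The map $y\mapsto\xi$ is a bijection $W^m\to K^d$, and

$$
\lambda_j(y)^{q^j}=\sum_aw_a^{q^j}\xi_a. \tag{4}
$$

Moore's lemma gives (a).

For $w\in W$, the Moore determinant of $w_1,\dots,w_d,w$ vanishes. Expanding it along the column of $w$ gives

$$
\Delta w^{q^d}+c_{d-1}w^{q^{d-1}}+\dots+c_1w^q+(-1)^d\Delta^qw=0,
$$

with coefficients independent of $w$. Put $w=w_a$, multiply by $\xi_a$ and sum over $a$. By (4), this gives (b).

Scaling the basis by $\mu$ multiplies $\Delta^{q-1}$ by $\mu^{q^d-1}$. If $\gcd(m,d)=1$, then $\gcd(q^d-1,q^m-1)=q-1$. So every $(q-1)$-th power in $K^*$ is a $(q^d-1)$-th power, which gives (c). ∎

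We call the $d\times m$ matrix of $(\lambda_1,\dots,\lambda_d)$ a *Gabidulin block*. Parts (b) and (c) show that, on a suitably scaled $W$, a $K$-linear system can compute a power of Frobenius. This lets it simulate any $F$-linear map.

**Proposition 3.2.** Let $\gcd(m,d)=1$. Suppose there is a $d$-regular $F$-linear map $\Phi:K^N\to K^r$. Then for every $c\ge r(m-1)$ there is a $d$-regular matrix over $K$ of size $(r+cd)\times(N+cm)$.

*Proof.* By Lemma 3.1(a), a block diagonal sum with a Gabidulin block preserves regularity. So we may assume $c=r(m-1)$.

Let $T(z)=(-1)^{d+1}z^{q^d}$, acting on vectors coordinatewise. The map $z\mapsto z^{q^d}$ generates $\mathrm{Gal}(K/F)$. Hence every $F$-linear map $K\to K$ has the form $z\mapsto\sum_{i=0}^{m-1}T^i(a_iz)$ with $a_i\in K$. Applying this to each entry of $\Phi$, we find $A_0,\dots,A_{m-1}\in K^{r\times N}$ with

$$
\Phi(x)=\sum_{i=0}^{m-1}T^i(A_ix). \tag{5}
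$$

Take variables $x\in K^N$ and $Y_1,\dots,Y_{m-1}\in K^{r\times m}$, and put $Y_m=0$. Apply the forms $\lambda_j$ row by row, so that $\lambda_j(Y_i)\in K^r$. Let $G$ be the $K$-linear map with components

$$
\begin{aligned}
&\lambda_j(Y_i) &&(1\le i\le m-1,\ 1\le j\le d-1),\\
&\lambda_d(Y_i)-\lambda_0(Y_{i+1})-A_ix &&(1\le i\le m-1),\\
&\lambda_0(Y_1)+A_0x.
\end{aligned} \tag{6}
$$

It has $N+cm$ columns and $r+cd$ rows.

Let $W\le K$ have dimension $d$. Since $G$ is $K$-linear, $G_W$ and $G_{\mu W}$ have the same rank. By Lemma 3.1(c), we may therefore assume $\Delta^{q-1}=1$.

We compute $\ker G_W$. By Lemma 3.1(a), the solutions $Y_i\in W^{r\times m}$ of the first line of (6) are parametrised bijectively by $z_i=\lambda_d(Y_i)\in K^r$. By Lemma 3.1(b), they satisfy $\lambda_0(Y_i)=T(z_i)$. The second line then reads

$$
z_i=A_ix+T(z_{i+1}),\qquad z_m=0,
$$

which determines every $z_i$ from $x$. By (5), the last line equals $\Phi(x)$.

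Thus $\ker G_W\cong\ker(\Phi|_{W^N})$. In passing from $\Phi|_{W^N}$ to $G_W$, the $F$-dimensions of the source and the target both increase by $cdm$. Hence $G_W$ has the largest possible rank. ∎

The $F$-linear input comes from the codes of Delsarte and Gabidulin [7, 8].

**Lemma 3.3.** If $N\ge m$, then for every $r$ there is a $d$-regular $F$-linear map $K^N\to K^r$.

*Proof.* Let $E=\mathbb F_{q^N}$ have $F$-basis $\epsilon_1,\dots,\epsilon_N$, and choose an $F$-linear injection $\psi:K\to E$. Define

$$
\Psi:K^N\to E^d,\qquad x\mapsto\Bigl(\sum_i\epsilon_i\psi(x_i)^{q^j}\Bigr)_{0\le j<d}.
$$

As in (4), the restriction of $\Psi$ to $W^N\cong E^d$ is given by the Moore matrix of $\psi(w_1),\dots,\psi(w_d)$. It is therefore bijective. Compose $\Psi$ with any $F$-linear map $E^d\to K^r$ of largest possible rank. ∎

**Proof of Theorem 2.** Put $d=h+1$ and write $r=r_1+cd$ with $d\le r_1\le2d-1$. The hypothesis gives $r\ge r_1(1+d(m-1))$, so $c\ge r_1(m-1)$.

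Let $N$ be $\lfloor rm/d\rfloor$ or $\lceil rm/d\rceil$. Then $N_1=N-cm$ is at least $\lfloor r_1m/d\rfloor\ge m$. Lemma 3.3 supplies a $d$-regular map $K^{N_1}\to K^{r_1}$. Proposition 3.2 turns it into a $d$-regular $r\times N$ matrix over $K$. Now apply Corollary 2.3. ∎

**Example (the odd case).** Let $m$ be odd and $N=(3m-1)/2$. Write the $2$-regular map $K^N\to K^3$ of Lemma 3.3 as $\sum_{i=0}^{m-1}(-1)^i(A_ix)^{q^{2i}}$. With $u_m=0$, the $F$-span of the columns of (6) is

$$
\Bigl\{\Bigl(A_0x+u_1^{q^2},\ \bigl(u_i^{q},\ u_i-u_{i+1}^{q^2}-A_ix\bigr)_{i=1}^{m-1}\Bigr):\ x\in F^N,\ u_1,\dots,u_{m-1}\in K^3\Bigr\}.
$$

This is a scattered subspace of $K^{6m-3}$ of dimension $N+3m(m-1)=\bigl(m(6m-3)-1\bigr)/2$.

## 4. All parameters: proof of Theorem 1

We prove a stronger statement about codes.

**Theorem 4.1.** Fix $q$, $m$, an integer $a\ge1$, and a rational number $\rho$ with $1\le\rho\le m$. For every sufficiently large $r$ there is a matrix $G\in K^{r\times N}$, with $N=\lfloor mr/\rho\rfloor$, such that every subcode of $\ker G$ of dimension $b$, $1\le b\le a$, has weight greater than $\rho b$.

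To deduce Theorem 1, take $a=k+1-h$ and $\rho=(k+1)/a$, and apply Lemma 2.2(a) and Remark 2.1.

The proof follows the pattern of Section 3. Lemma 4.3 supplies a replacement for the Gabidulin block. In Lemma 4.4, the density theorem for simple modules replaces the explicit Frobenius formula.

### 4.1. Test spaces

For a nonzero $F$-subspace $W\le K^b$, put $\rho(W)=\dim_F(W)/b$. Call $W$ **stable** if

$$
\dim_F(W\cap H)<\rho(W)\dim_KH\quad\text{for every $K$-subspace }0\ne H\ne K^b.
$$

Let $\mathcal T$ be the finite set of stable $W\le K^b$ with $1\le b\le a$ and $\rho(W)\le\rho$. Call $W\in\mathcal T$ **critical** if $\rho(W)=\rho$.

**Lemma 4.2.** If $G_W$ is injective for every $W\in\mathcal T$, then $\ker G$ has the weight property in Theorem 4.1.

*Proof.* Suppose not. Among the nonzero subcodes of dimension at most $a$, choose one with the least ratio of weight to dimension, and subject to this with the least dimension $b$. Let $x_1,\dots,x_N\in K^b$ be the columns of a generator matrix, and let $W$ be their $F$-span. Then $\rho(W)\le\rho$ and $0\ne(x_i)_i\in\ker G_W$.

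Let $0\ne H\ne K^b$ be a $K$-subspace. Projecting the columns to $K^b/H$ gives a generator matrix of a smaller subcode. By minimality,

$$
\dim_FW-\dim_F(W\cap H)>\rho(W)(b-\dim_KH).
$$

So $W$ is stable and belongs to $\mathcal T$, a contradiction. ∎

### 4.2. A block that meets the bound exactly

We use the description of the null cone for matrix semi-invariants. It holds in every characteristic; see [13] for a constructive proof and for its history.

> **Blow-up theorem.** Let $\mathcal B$ be a linear space of square matrices over an algebraically closed field. For a subspace $A$, let $\mathcal BA$ be the span of its images under $\mathcal B$. If $\dim\mathcal BA\ge\dim A$ for all $A$, then $\mathcal B\otimes M_c$ contains an invertible matrix for some $c\ge1$.

If $\mathcal B$ is defined over $F$, it suffices to check the hypothesis on subspaces defined over $F$. Indeed, $A\mapsto\dim A-\dim\mathcal BA$ is supermodular, so the sum of two maximisers is a maximiser. The largest maximiser over $\overline F$ is therefore Galois invariant, and hence defined over $F$.

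**Lemma 4.3.** There are positive integers $r_*,N_*$ with $\rho N_*=mr_*$, a matrix $R\in K^{r_*\times N_*}$ and a column $p\in K^{r_*}$ such that:

- $R_W$ is bijective for every critical $W\in\mathcal T$;
- $(p\mid R)_W$ is injective for every other $W\in\mathcal T$.

*Proof.* Fix $W\le K^b$ in $\mathcal T$, and put $v=\dim_FW$. As $G$ runs through $K^{v\times mb}$, the maps $G_W$ form an $F$-space $\mathcal B$ of square matrices of size $mbv$.

Let $A\le W^{mb}$, and let $H$ be the $K$-span of all entries of elements of $A$. Taking matrices $G$ with one nonzero entry shows that $\mathcal BA=H^v$. By stability,

$$
\dim_FA\le mb\dim_F(W\cap H)\le mv\dim_KH=\dim_F\mathcal BA.
$$

The blow-up theorem now gives a matrix over $K\otimes_F\overline F$, of some size $cv\times cmb$, that induces a bijection

$$
(W\otimes_F\overline F)^{cmb}\to(K^b\otimes_F\overline F)^{cv}.
$$

Choose $r_1$ divisible by all the integers $cv$, for $W\in\mathcal T$, and such that $N_1=mr_1/\rho$ is an integer. For each $W$, a block diagonal sum gives such a bijective matrix with $r_1$ rows and $mr_1/\rho(W)$ columns. This number of columns equals $N_1$ if $W$ is critical, and is at least $N_1+1$ otherwise.

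Consider the following conditions on an $r_1\times(N_1+1)$ matrix over $K\otimes_F\overline F$. For each critical $W$, its last $N_1$ columns should induce a bijection. For each other $W$, the whole matrix should induce an injection. These are finitely many nonempty Zariski-open conditions on an affine space over $\overline F$. Hence one matrix satisfies all of them.

Its entries lie in $K\otimes_FE$ for some finite extension $E/F$, say of degree $s$. An $F$-basis of $E$ identifies $K\otimes_FE$ with $K^s$ and $W\otimes_FE$ with $W^s$. We obtain an $sr_1\times(s+sN_1)$ matrix over $K$. Let $R$ consist of its last $sN_1$ columns, and let $p$ be its first column. ∎

### 4.3. Simulation

**Lemma 4.4.** Let $r,N\ge1$ satisfy $\rho N\le mr$. For some $c\ge0$ there is a matrix $G$ over $K$, of size $(r+cr_*)\times(N+cN_*)$, such that $G_W$ is injective for every critical $W$.

*Proof.* For a matrix $G$ over $K$, injectivity of $G_W$ depends only on the $\mathrm{GL}_b(K)$-orbit of $W$. Choose representatives $W_i\le V_i=K^{b_i}$ of the orbits of critical spaces. If there are none, there is nothing to prove.

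The inverse $R_{W_i}^{-1}:V_i^{r_*}\to W_i^{N_*}$ is a matrix of $F$-linear maps

$$
\gamma_{nu}^{(i)}:V_i\to W_i\subseteq V_i\qquad(1\le n\le N_*,\ 1\le u\le r_*).
$$

Let $\mathcal A\subseteq\prod_i\mathrm{End}_F(V_i)$ be the $F$-algebra generated by the scalars from $K$ and the tuples $\gamma_{nu}=(\gamma^{(i)}_{nu})_i$.

*Each $V_i$ is a simple $\mathcal A$-module.* A submodule is a $K$-subspace $H$ with $R_{W_i}^{-1}(H^{r_*})\subseteq(W_i\cap H)^{N_*}$. Comparing dimensions gives $\dim_F(W_i\cap H)\ge\rho\dim_KH$. By stability, $H=0$ or $H=V_i$.

*These modules are pairwise non-isomorphic.* The images of the maps $\gamma^{(i)}_{nu}$ span $W_i$ over $F$. So every $\mathcal A$-homomorphism $V_i\to V_j$ is $K$-linear and maps $W_i$ into $W_j$. An isomorphism would put $W_i$ and $W_j$ in the same orbit.

The same observation shows that $W_i$ is a subspace over the division ring $D_i=\mathrm{End}_{\mathcal A}(V_i)$. Since $\rho N\le mr$, we have $|W_i^N|\le|V_i^r|$. Hence there is a $D_i$-linear map $V_i^N\to V_i^r$ that is injective on $W_i^N$.

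By the Wedderburn–Jacobson density theorem, $\mathcal A$ maps onto $\prod_i\mathrm{End}_{D_i}(V_i)$. So a single matrix $\Phi\in\mathcal A^{r\times N}$ is injective on every $W_i^N$.

It remains to simulate $\Phi$ over $K$. Write its entries as sums of products of generators. Then $\Phi(x)$ is computed from $x$ by finitely many $K$-linear operations and some number $c$ of applications of the $\gamma_{nu}$. This computation is the same for every $i$.

To compute $\gamma_{nu}(z)$, solve $Ry=(0,\dots,z,\dots,0)$, with $z$ in position $u$, for the unique $y\in W_i^{N_*}$, and read off the $n$-th coordinate of $y$. Consequently there are matrices $L_1,\dots,L_c,L$ over $K$, independent of $i$, with the following property. For each $x\in W_i^N$, the equations

$$
Ry_j=L_j(x,y_1,\dots,y_{j-1})\qquad(1\le j\le c)
$$

have a unique solution with all $y_j\in W_i^{N_*}$, and this solution satisfies $L(x,y_1,\dots,y_c)=\Phi(x)$. Define

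$$
G(x,y_1,\dots,y_c)=\Bigl(L(x,y_1,\dots,y_c),\ \bigl(Ry_j-L_j(x,y_1,\dots,y_{j-1})\bigr)_{j=1}^c\Bigr).
$$

This matrix has the required size, and $\ker G_{W_i}\cong\ker(\Phi|_{W_i^N})=0$. ∎

**Proof of Theorem 4.1.** Fix $r_1\in\{1,\dots,r_*\}$ and put $N_1=\lfloor mr_1/\rho\rfloor$. Let $G$ be the matrix given by Lemma 4.4 for $(r_1,N_1)$, and let $n$ be its number of columns. With a new block $y_j$ of $N_*$ variables for each column, put

$$
G'(x,y_1,\dots,y_n)=\bigl(Gx,\ (px_j+Ry_j)_{j=1}^n\bigr).
$$

If $W$ is critical, then $G'_W$ is injective because $G_W$ and $R_W$ are. For every other $W\in\mathcal T$, it is injective because $(p\mid R)_W$ is. Adding further diagonal blocks $R$ preserves injectivity for all $W\in\mathcal T$.

For every large $c$ we thus obtain a matrix satisfying the hypothesis of Lemma 4.2. It has $r=r_1+cr_*$ rows and $N_1+cN_*=\lfloor mr/\rho\rfloor$ columns. The values of $r_1$ cover all residues modulo $r_*$. ∎

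## 5. A threshold independent of $m$: proof of Theorem 3

Put $d=h+1$, $g=\gcd(m,d)$, $t=m/g$ and $e=d/g$. If $g=1$, then $d\mid r$ and a sum of Gabidulin blocks suffices. So assume $g\ge2$.

The condition $d\mid rm$ means that $r=es$ for an integer $s$, and then $rm/d=ts$. Put $\ell=d^2(g+1)$. The hypothesis on $r$ gives

$$
s\ge\tfrac32gd^3\ge d\ell. \tag{7}
$$

By Corollary 2.3, it suffices to find a $d$-regular $es\times ts$ matrix over $K$.

Let $L=\mathbb F_{q^t}\subseteq K$. Consider the skew polynomial rings

$$
\Lambda=L[X;\sigma]\subseteq\Gamma=K[X;\sigma],\qquad X\mu=\mu^qX.
$$

Fix a basis $w_1,\dots,w_d$ of each $d$-dimensional $W\le K$. For $f\in\Gamma^e$, define a homomorphism of right $\Lambda$-modules

$$
M_W:\Lambda^d\to\Gamma^e,\qquad x\mapsto\sum_{a=1}^dw_a\,f\,x_a .
$$

Note that $|K^e|=|L|^d$.

**Lemma 5.1.** There is an $f\in\Gamma^e$ of degree less than $\ell$ for which every $M_W$ is injective.

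*Proof.* Choose $f=\sum_{n<\ell}f_nX^n$ with the $f_n\in K^e$ independent and uniform. Fix $W$ and $0\ne v\in L^d$, write $M=M_W$, and put

$$
\iota_n=\sum_aw_av_a^{q^n}.
$$

Since $\iota_n^{q^{-n}}=\sum_aw_a^{q^{-n}}v_a$, Moore's lemma shows that no $d$ consecutive $\iota_n$ all vanish.

Let $\mathcal E_n$ be the event that some $x\in\Lambda^d$ with constant term $v$ satisfies $Mx\equiv0\pmod{X^n}$. These events decrease with $n$, and $\mathcal E_n$ depends only on $f_0,\dots,f_{n-1}$. We claim that

$$
\Pr(\mathcal E_{n+1})\le q^{-t}\Pr(\mathcal E_n)\qquad\text{if } n<\ell \text{ and }\iota_n\ne0. \tag{8}
$$

For $n=0$, the event $\mathcal E_1$ says that $\iota_0f_0=0$, so the claim holds. Let $n\ge1$, and fix $f_0,\dots,f_{n-1}$ for which $\mathcal E_n$ holds, together with a witness $x$.

For $j\le n$, let $Z_j$ be the kernel of $M$ modulo $X^j$. Right multiplication by $X$ embeds $Z_{n-1}$ among the elements of $Z_n$ with zero constant term. The constant terms of elements of $Z_n$ include all of $vL$. Hence $|Z_n|\ge|L|\,|Z_{n-1}|$.

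Consider the additive group of all $y$ modulo $X^n$ with $My\equiv0\pmod{X^{n-1}}$. It has $|L|^d|Z_{n-1}|$ elements. Send $y$ to the coefficient of $X^{n-1}$ in $My$. This map has kernel $Z_n$, so its image $I\subseteq K^e$ has at most $|L|^{d-1}$ elements. The set $I$ does not depend on $f_n$.

We have
$$Mx\equiv(b+\iota_nf_n)X^n\pmod{X^{n+1}},$$
where $b\in K^e$ does not depend on $f_n$. Every vector with constant term $v$ has the form $x-yX$. If one of them witnesses $\mathcal E_{n+1}$, then
$$My\equiv(b+\iota_nf_n)X^{n-1}\pmod{X^n},$$
so $b+\iota_nf_n\in I$. Since $\iota_n\ne0$, the vector $b+\iota_nf_n$ is uniform in $K^e$. It lies in $I$ with probability at most $1/|L|=q^{-t}$. This proves (8).

At least $\ell/d=d(g+1)$ indices $n<\ell$ have $\iota_n\ne0$. Therefore

$$
\Pr(\mathcal E_\ell)\le q^{-td(g+1)}=q^{-dm-dt}.
$$

There are fewer than $q^{dm+dt}$ pairs $(W,v)$. So for some $f$, none of the events $\mathcal E_\ell$ occurs.

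For this $f$, suppose $M_Wx=0$ with $x\ne0$. Cancelling a power of $X$ on the right, we may assume that $x$ has nonzero constant term. Then one of the events occurs, a contradiction. ∎

**Proof of Theorem 3.** Fix $f$ as in Lemma 5.1, and let $C_W$ be the cokernel of $M_W$.

The elements of degree less than $n$ form a space of $F$-dimension $dtn$, both in $\Lambda^d$ and in $\Gamma^e$. The map $M_W$ is injective and raises degrees by at most $\ell-1$. So for every $n$, the elements of degree less than $n+\ell-1$ have an image in $C_W$ of dimension at most $dt(\ell-1)$. By (7),

$$
\dim_FC_W\le dt(\ell-1)<ts. \tag{9}
$$

Let $\pi$ be an irreducible polynomial of degree $s$ over $F$. Then $\pi(0)\ne0$, and $P=\pi(X^t)$ is central in $\Lambda$. The quotient $\Lambda/P\Lambda$ is a cyclic algebra of degree $t$ over $\mathbb F_{q^s}$. By Wedderburn's theorem it is isomorphic to the matrix algebra $M_t(\mathbb F_{q^s})$; see also [18].

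Every nonzero module over this algebra has $F$-dimension at least $ts$. Thus (9) forces $C_W/C_WP=0$. Let $S$ be the simple left $\Lambda/P\Lambda$-module, so that $\dim_FS=ts$ and $\dim_LS=s$. Then $C_W\otimes_\Lambda S=0$ for every $W$.

Since $\Gamma\cong K\otimes_L\Lambda$ as a $(K,\Lambda)$-bimodule, the space

$$
V=\Gamma^e\otimes_\Lambda S\cong(K\otimes_LS)^e
$$

has $K$-dimension $es=r$. Define the $K$-linear map

$$
G:K\otimes_FS\to V,\qquad \mu\otimes u\mapsto(\mu f)\otimes u .
$$

An $F$-basis of $S$ identifies its source with $K^{ts}$, and identifies $W\otimes_FS$ with $W^{ts}$. The restriction of $G$ to $W\otimes_FS\cong S^d$ is $M_W\otimes_\Lambda S$. Its cokernel is $C_W\otimes_\Lambda S=0$, so it is surjective. Hence $G$ is a $d$-regular $es\times ts$ matrix. ∎

## 6. Proof of Corollary 4

(a) Put $d=\delta-1$. A code of minimum distance at least $\delta$ meets $W^N$ trivially for any $d$-dimensional $W\le K$. So its $K$-dimension is at most $\lfloor N(m-d)/m\rfloor$.

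Conversely, let $r=\lceil Nd/m\rceil$, so that $N\le\lfloor rm/d\rfloor$. For large $N$, Theorem 4.1 with $a=1$ and $\rho=d$ gives an $r\times\lfloor rm/d\rfloor$ matrix whose kernel has minimum distance greater than $d$. Keep any $N$ of its columns. The resulting kernel still has minimum distance greater than $d$, and its dimension is at least $N-r=\lfloor N(m-d)/m\rfloor$.

The two explicit conditions on $N$ give $r\ge2d^2m$ and $r\ge\frac32d^4$, respectively. In these cases the matrices constructed for Theorems 2 and 3 apply.

(b) The *rank support* of a word $c$ is the smallest $S\le F^N$ with $c\in\langle S\rangle_K$; it has dimension at most $m$. A code is *minimal* if the support of one nonzero word contains that of another only when the two words are proportional. A code that is not minimal therefore has a two-dimensional subcode of weight at most $m$.

Theorem 4.1 with $a=2$, $\rho=m/2$ and $r=n$ gives a code of length $2n$ and dimension at least $n$ with no such subcode. Any $n$-dimensional subcode of it is minimal. Conversely, for $m\ge3$ and $n\ge2$, every minimal code of dimension $n$ has length at least $2n$ [10]. ∎
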